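# Recursions for the optimal estimator under arbitrary cascade rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalski and Wesołowski gave a recursion for the best linear unbiased estimator (BLUE) of the current mean in a rotating panel. They assumed exponential correlation and two algebraic conditions, which they conjectured always hold. We prove an explicit recursion without these hypotheses, for every cascade pattern, every positive definite covariance and every finite linear combination of the means. For exponential correlation we obtain sharp bounds on its length and settle the conjecture. We show that the earlier statement needs a correction when the gaps have different sizes. We also prove exact finite-horizon recursions and their geometric convergence.

## 1. Setting and results

### The model

Fix integers $0=s_1<\dots<s_n=N-1$, with $n\ge2$. On each occasion $u\in\mathbb Z$ a new group enters the survey, and it is observed on occasions $u+s_1,\dots,u+s_n$. The *pattern* is the 0–1 word with ones in positions $s_k$.

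Let $Y_{t,k}$ be the observation on occasion $t$ of the group that entered at $t-s_k$, and put $Y_t=(Y_{t,k})_{k\le n}$. The means $\mathbb EY_{t,k}=\mu_t$ are unknown constants. Different groups are uncorrelated, and the $n$ observations of one group have a known positive definite covariance matrix $\Sigma$. The *exponential model* is
$$\Sigma_{jk}=\rho^{|s_j-s_k|},\qquad 0<|\rho|<1 .$$

Let $\hat\mu_t$ be the BLUE of $\mu_t$ based on $Y_t,Y_{t-1},\dots$. A *recursion of type $(P,M)$* is an identity
$$\hat\mu_t=\sum_{k=1}^{P}a_k\hat\mu_{t-k}+\sum_{k=0}^{M}R_k^TY_{t-k}.\tag{1}$$
Its coefficients do not depend on $t$ unless we say otherwise.

The *spacings* are $g_k=s_k-s_{k-1}$ for $2\le k\le n$. Let $G$ be the set of their values and $n_g$ the multiplicity of $g$. A spacing $g\ge2$ is a *gap* of size $g-1$. Put
$$p=\max\{s_k-s_j:(\Sigma^{-1})_{kj}\ne0\}\le N-1 .$$
In the exponential model $p=\max G$, which is the "coverage" of [KW]. Let $m$ be the second largest of the distinct gap sizes, with $m=0$ if there are fewer than two distinct sizes.

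Call a pattern *regular* if $G=\{p\}$, or if $G=\{g,p\}$ with $g\mid p$. Every pattern whose gaps have equal size is regular, including the 2-2-2 and 4-8-4 designs.

### Previous results

In the exponential model, Patterson [P] found a finite-horizon recursion of type $(1,1)$ for patterns without gaps, and showed that its coefficients converge. Kowalski [K] obtained a finite-horizon recursion for gaps of size one.

Kowalski and Wesołowski [KW, Theorem 3.1] asserted a recursion of type $(p,p)$ for every pattern, under two hypotheses on a polynomial $Q_p$ and a matrix $\mathbf S$ (both recalled in Section 4).

* **Assumption I.** The roots of $Q_p$ are distinct and lie outside $[-1,1]$.
* **Assumption II.** The matrix $\mathbf S$ has full rank.

Both were known for $p\le2$ and for the 2-2-2 pattern, and [KW] conjectured that both always hold. The best later result I know is that of Wesołowski [W], who proved Assumption I for patterns with a single gap. The paper [KW] also leaves open other covariances, the change $\mu_t-\mu_{t-1}$, and the convergence of finite-horizon coefficients for $p>1$.

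For general covariances, Yansaneh and Fuller [YF] gave a convergent algorithm for the BLUE. It updates a vector of auxiliary estimates and is not of the form (1).

### New results

**Theorem 1.** Take any pattern and any positive definite $\Sigma$. Let $q\ge\max(p,1)$ and $\theta\in\mathbb R^q$. The BLUE of $\sum_{i=0}^{q-1}\theta_i\mu_{t-i}$ satisfies a recursion of type $(p,p+q-1)$. The polynomial $a(z)=1-\sum_{k=1}^pa_kz^k$ does not depend on $\theta$ and has no zeros in $|z|\le1$. The coefficients and the variance are given by (3) and (4) below.

The remaining theorems concern $\hat\mu_t$ in the exponential model.

**Theorem 2.**

(a) For every pattern and every $\rho$, the recursion of Theorem 1 has type $(p,p+m)$.

(b) If the pattern is regular, then for every $\rho$ it has type $(p,p)$, and every recursion has $P,M\ge p$.

(c) If the pattern is not regular, then for all but finitely many $\rho$ every recursion has $P\ge p$ and $M\ge p+1$. If also $1\in G$, the latter bound improves to $M\ge p+m$.

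**Theorem 3.**

(a) $Q_p$ has no roots in the filled ellipse $\{(z+z^{-1})/2:|\rho|\le|z|\le1\}$, which contains $[-1,1]$.

(b) Assumption I implies Assumption II.

(c) For the pattern $1010101001$ there is a $\rho\in(0,1)$ for which $Q_3$ has a multiple root. Thus Assumption I can fail.

(d) For the pattern $101001$ and every $\rho$, both assumptions hold and $p=3$, but every recursion has $M\ge4$.

Part (d) contradicts [KW, Theorem 3.1] as stated. With $h=N-n$, the matrix $\mathbf S$ has $ph+h+1$ rows and $p(h+1)$ columns, so it is not square when there are two or more gaps. Full rank then does not imply that the system $\mathbf S\mathbf c=(1,0,\dots,0)^T$ used there has a solution. Theorem 2 is the corrected, unconditional statement. The worked examples of [KW] are all regular, so this correction does not affect them.

Now let $\tilde\mu_t$ be the BLUE of $\mu_t$ based only on $Y_1,\dots,Y_t$. Write $a(z)=\prod_{j=1}^p(1-d_jz)$ and $r=\max_j|d_j|$.

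**Theorem 4.** We have $0<r<|\rho|$, and the following hold.

(a) For every pattern and every $\rho$, the quantity $\operatorname{Var}\tilde\mu_t-\operatorname{Var}\hat\mu_t=\mathbb E(\tilde\mu_t-\hat\mu_t)^2$ lies between two positive constant multiples of $r^{2t}$.

(b) For a regular pattern, every $\rho$ and every $t>p$, the estimator $\tilde\mu_t$ satisfies a recursion of type $(p,p)$ with coefficients depending on $t$.

(c) For any pattern, all but finitely many $\rho$ and all sufficiently large $t$, it satisfies such a recursion of type $(p,p+m)$.

In (b) and (c) the coefficients differ from the stationary ones by $O(r^{2t})$.

The idea of building the recursion from the roots of one polynomial comes from [KW]. We combine it with whitening and spectral factorization, the classical tools of Wiener–Hopf prediction theory.

## 2. Proof of Theorem 1

We identify a sequence $(x_i)_{i\ge0}$ with the series $x(z)=\sum x_iz^i$. A linear estimator has the form $\sum_{i\ge0}W_i^TY_{t-i}$. Collecting its terms by group gives
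$$\sigma_{\min}\|W\|^2\le\operatorname{Var}\sum_iW_i^TY_{t-i}\le\sigma_{\max}\|W\|^2,\tag{2}$$
where $\sigma_{\min},\sigma_{\max}$ are the extreme eigenvalues of $\Sigma$. So the admissible weights are those in $\ell^2$, and an estimator determines its weights.

Unbiasedness means $\mathbf 1^TW(z)=\theta(z)$. A recursion of type $(P,M)$ is the same as a polynomial $\tilde a$ of degree at most $P$, with $\tilde a(0)=1$, such that $\tilde aW$ is a polynomial of degree at most $M$.

### The formulas

Write $\Sigma^{-1}=L^TL$, with $L$ lower triangular with positive diagonal. If $L_{kj}$ is the last nonzero entry in column $j$ of $L$, then $(\Sigma^{-1})_{kj}=L_{kk}L_{kj}\neq0$. Hence the matrix polynomial
$$L(z)=(L_{kj}z^{s_k-s_j})_{k,j}$$
has degree at most $p$. Its determinant is a nonzero constant, so its inverse is also a matrix polynomial. Put
$$b(z)=L(z)\mathbf 1=\sum_{j=0}^pb_jz^j,\qquad f(z)=b(1/z)^Tb(z)=\sum_{j,k}(\Sigma^{-1})_{jk}z^{s_j-s_k}.$$

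The first component of $b(z)$ is the constant $L_{11}$, so $f\ge L_{11}^2>0$ on the unit circle. By the Fejér–Riesz theorem there is a unique factorization
$$f(z)=\kappa\,a(z)a(1/z),\qquad \kappa>0,\quad a(z)=1-\sum_{k=1}^pa_kz^k,\tag{3}$$
in which $a$ is real and has no zeros in $|z|\le1$.

Let $A$ be the $q\times q$ lower triangular Toeplitz matrix whose first column consists of the first $q$ coefficients of $a(z)$. For $i,j\ge0$ put $\Gamma_{ij}=\sum_{v\ge1}b_{i+v}^Tb_{j+v}$. This vanishes unless $i,j<p$, so we may also regard $\Gamma$ as a $q\times q$ matrix. Define
$$\begin{gathered}K=\kappa A^TA-\Gamma,\qquad c=AK^{-1}\theta,\qquad \lambda(z)=\frac{c(z)}{a(z)},\\ w_i=\sum_{j=0}^pb_j\lambda_{i+j},\qquad R(z)=L(z)^Ta(z)w(z).\end{gathered}\tag{4}$$
We show that $K$ is positive definite, that $a$ and $R$ give the recursion, and that the variance of the BLUE is $\theta^TK^{-1}\theta$.

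### Verification

The variables
$$Z_{t,k}=\sum_{j\le k}L_{kj}Y_{t-s_k+s_j,j}$$
are uncorrelated and have variance one, because $L\Sigma L^T=I$. The estimator $\sum_iw_i^TZ_{t-i}$ has weights $W(z)=L(z)^Tw(z)$, and $w\mapsto W$ is a bijection of $\ell^2$. We must therefore minimize $\|w\|^2$ subject to
$$\mathcal Bw:=b(z)^Tw(z)=\theta(z).$$

The operator $J=\mathcal B\mathcal B^*$ satisfies $J\ge L_{11}^2I$. So the unique minimizer is $w=\mathcal B^*\lambda$ with $\lambda=J^{-1}\theta$, that is, $w_i=\sum_jb_j\lambda_{i+j}$. The BLUEs of two targets $\theta,\theta'$ have covariance $\langle\theta',J^{-1}\theta\rangle$. It remains to identify this $\lambda$ with the one in (4).

Let $\mathcal T_u$ denote multiplication by $u(z)$ on $\ell^2$. For a real polynomial $u$, the operator $\mathcal T_u^*\mathcal T_u$ is the Toeplitz matrix of $u(z)u(1/z)$, and
$$(\mathcal T_u^*\mathcal T_u-\mathcal T_u\mathcal T_u^*)_{ij}=\sum_{v\ge1}u_{i+v}u_{j+v}.$$
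Summing over the components of $b$ and using (3) gives
$$J=\kappa\,\mathcal T_a^*\mathcal T_a-\Gamma.\tag{5}$$

For $x\in\mathbb R^q$, the sequence $\bar x(z)=(Ax)(z)/a(z)$ is in $\ell^2$ and begins with $x$. By (5), $x^TKx=\langle J\bar x,\bar x\rangle$. Hence $K$ is positive definite.

Put $c=a\lambda$. By (5), $\kappa\mathcal T_a^*c=\theta+\Gamma\lambda$, and the right side is supported in $\{0,\dots,q-1\}$. The inverse of $\mathcal T_a^*$ is the upper triangular operator $\mathcal T_{1/a}^*$, so $c$ is supported there too. The first $q$ coordinates of the equation now read
$$K(\lambda_0,\dots,\lambda_{q-1})^T=\theta .$$
This gives the formulas for $c$, $\lambda$ and the variance.

Since $\deg c<q$, we have
$$\lambda_i=\sum_{k=1}^pa_k\lambda_{i-k}\qquad(i\ge q).\tag{6}$$
The sequence $w$ satisfies the same recurrence for $i\ge q$, so $\deg(aw)<q$. Therefore $aW=L(z)^Taw=R$ has degree at most $p+q-1$. ∎

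## 3. The exponential model: proof of Theorem 2

Multiplying the observations on occasion $t$ by $(-1)^t$ replaces $\rho$ by $-\rho$ and $z$ by $-z$. So from now on we assume $0<\rho<1$. We take $\theta(z)=1$ and $q=p$.

The whitened variables are
$$Z_{t,1}=Y_{t,1},\qquad Z_{t,k}=\frac{Y_{t,k}-\rho^{g_k}Y_{t-g_k,k-1}}{\sqrt{1-\rho^{2g_k}}}\quad(k\ge2).\tag{7}$$
Consequently
$$f(z)=\alpha-\sum_{g\in G}\beta_g(z^g+z^{-g}),\qquad \beta_g=\frac{n_g\rho^g}{1-\rho^{2g}},\quad \alpha=1+\sum_{g\in G} n_g\frac{1+\rho^{2g}}{1-\rho^{2g}}.\tag{8}$$
The matrix $\Gamma$ is diagonal, with entries $\gamma_i=\sum_{g>i}\beta_g\rho^g$. So $J\ge I$ has diagonal entries $\alpha-\gamma_i$ and off-diagonal entries $-\beta_{|i-j|}$, where $\beta_g=0$ for $g\notin G$. Also $\kappa a_p=\beta_p$, so $\deg a=p$.

**Lemma 5.** We have $0<r<\rho$. The $d_j$ of modulus $r$ are simple, and $1/r$ is a pole of $\lambda(z)$.

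*Proof.* On $(0,1]$ the function $f$ increases strictly from $-\infty$. Also $f(\rho)=1$, since all components of $b(1/\rho)$ but the first vanish. So $f$ has exactly one zero $r_0$ in $(0,1]$, and $r_0<\rho$ and $f'(r_0)>0$.

By (8), $\operatorname{Re}f(z)\ge f(|z|)$, with equality only if $z^g=|z|^g$ for all $g\in G$. The $d_j$ are the zeros of $f$ in the unit disc, so $r=r_0$. A zero $z$ of modulus $r$ satisfies $zf'(z)=rf'(r)\ne0$, so it is simple.

The matrix $I-J/\|J\|$ has nonnegative entries and norm less than one. The Neumann series gives $\lambda_i\ge0$ and $\lambda_0>0$. Since $\deg c<\deg a$, the function $\lambda=c/a$ has a pole. By Pringsheim's theorem it has a positive pole, which can only be $1/r$. ∎

### The exact degree of $R$

Since $a_p\ne0$, the sequence $\lambda$ extends uniquely to a solution of (6) on all of $\mathbb Z$. Put
$$\Delta_g(i)=\lambda_{i-g}-\rho^g\lambda_i .$$
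Because $a$ divides $f$, we have $\alpha\lambda_i=\sum_g\beta_g(\lambda_{i+g}+\lambda_{i-g})$ for all $i$. Substituting this into row $i$ of $J\lambda=\theta$ gives
$$\sum_{g\in G,\ g>i}\beta_g\Delta_g(i)=\begin{cases}1,&i=0,\\0,&i\ge1.\end{cases}\tag{9}$$

Let $e$ be the largest $i\ge0$ such that $\Delta_g(i)\ne0$ for some $g\in G$ with $g>i$. It exists by the case $i=0$ of (9).

**Lemma 6.** We have $\deg R=p+e$. If $a$ and $c$ are coprime, every recursion has $P\ge p$ and $M\ge p+e$.

*Proof.* By (7), $w_{i,1}=\lambda_i$ and $W_{i,n}=L_{nn}w_{i,n}$. For $k\ge2$, $g=g_k$ and $i\ge0$,
$$w_{i,k}=\frac{\lambda_i-\rho^g\lambda_{i+g}}{\sqrt{1-\rho^{2g}}},\qquad W_{i,k-1}=L_{k-1,k-1}\,w_{i,k-1}-\frac{\rho^g\,w_{i-g,k}}{\sqrt{1-\rho^{2g}}},$$
where $w_{i-g,k}$ means $0$ if $i<g$.

Define $(W'_i)_{i\ge0}$ in the same way, but using the formula for $w$ at negative indices too. Then $W'$ satisfies (6), so $\deg(aW')<p$. The difference $E=W-W'$ has entries
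$$E_{i,k-1}=\frac{\rho^g}{1-\rho^{2g}}\Delta_g(i)\qquad(0\le i<g=g_k),$$
and its other entries are zero. So $E$ is a polynomial of degree $e$, and $R=aW'+aE$ has degree $p+e$.

If $\tilde aW$ is a polynomial, then so is $\tilde aw$, and hence so is its first component $\tilde ac/a$. When $a$ and $c$ are coprime, this forces $\tilde a=ua$ for a polynomial $u$. Then $\tilde aW=uR$, and the bounds follow. ∎

### Proof of (a)

For $m<i<p$ the only spacing greater than $i$ is $p$. Thus (9) gives
$$\Delta_p(i)=0\qquad(m<i<p).\tag{10}$$
Hence $e\le m$, and Lemma 6 applies.

### Proof of (b)

Let $g=\min G$. The residue classes of occasions modulo $g$ form uncorrelated surveys with disjoint sets of unknown means. Each has spacings in $\{1,p/g\}$. Our $W$, $\lambda$, $a$ and $c$ arise from those of the reduced pattern by the substitution $z\mapsto z^g$. We may therefore assume $m=0$, and then $e=0$.

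The sequence $\omega_i=\lambda_i-\rho^p\lambda_{i+p}$ satisfies (6) on $\mathbb Z$. By (10) it vanishes for $-p<i<0$. If also $\omega_0=0$, it would vanish identically, and $\lambda_{kp}=\rho^{-kp}\lambda_0$ would be unbounded. Hence
$$\sum_{i\ge0}\omega_iz^i=\omega_0/a(z),\qquad\omega_0\ne0 .$$
Any polynomial that clears the denominator of $\lambda(z)$ also clears that of $\omega(z)$. So $a$ and $c$ are coprime, and Lemma 6 proves (b).

### Proof of (c)

*Step 1: finitely many exceptions.* The operator $J$ is real analytic in $\rho\in(-1,1)$ and $J\ge I$, so each $\lambda_i$, $i\ge0$, is real analytic there. On $(0,1)$ it is also semialgebraic. Indeed, the conditions defining $(\kappa,a)$ in (3) are first-order conditions over $\mathbb R$, so the Tarski–Seidenberg theorem applies, and (4) is rational in $\rho,\kappa,a$.

A semialgebraic subset of $\mathbb R$ is a finite union of points and intervals. Therefore a polynomial relation among $\rho$ and finitely many $\lambda_i$ holds either identically or for only finitely many $\rho\in(0,1)$.

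*Step 2: expansion at $\rho=0$.* Write $J=D-B$, with $D$ the diagonal part. As $\rho\to0$ we have $D\to nI$, $\|B\|=O(\rho)$ and $\beta_g\sim n_g\rho^g$. The series $J^{-1}=\sum_k(D^{-1}B)^kD^{-1}$ expresses $\lambda_i$ as a sum of positive terms, one for each walk from $0$ to $i$ in $\{0,1,\dots\}$ with steps $\pm g$, $g\in G$.

So the order of vanishing of $\lambda_i$ at $\rho=0$ is the least total length of such a walk, or $\infty$ if there is none. This order is at least $i$. Keeping only the increasing walks gives
$$\rho^{-i}\lambda_i\to\eta_i,\qquad\text{where}\quad\sum_i\eta_iy^i=\frac1{n-\sum_gn_gy^g}.$$

*Step 3: coprimality.* We use Kronecker's criterion [G, Ch. XV, §10]. It says that if $\deg u<\deg v=p$, $v(0)\ne0$ and $u/v=\sum x_iz^i$, then $\det(x_{i+j})_{0\le i,j<p}\ne0$ exactly when $u$ and $v$ are coprime. It gives
$$\rho^{-p(p-1)}\det(\lambda_{i+j})_{0\le i,j<p}\to\det(\eta_{i+j})_{0\le i,j<p}\ne0 .$$
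By Step 1 and the criterion again, $a$ and $c$ are coprime for all but finitely many $\rho$.

*Step 4: lower bounds for $e$.* Let $g\in G$ and $1\le i<g<p$. If $\Delta_g(i)=\Delta_p(i+p-g)=0$, and in particular if $e=0$, then
$$\lambda_i=\rho^{p-g}\lambda_{i+p-g}.\tag{11}$$
We choose $i$ and $g$ so that the two sides vanish to different orders at $\rho=0$.

* If $|G|\ge3$, let $i<g$ be the two smallest spacings. The left side has order $i$, and the right side has order at least $i+2(p-g)$.
* Otherwise $G=\{g,p\}$, with $p=kg+j$ and $0<j<g$. Take $i=g-j$. The right side has order $p-g+kg$. Any walk to $i$ contains a step $\pm p$, so its length is at least $2p-i=p-g+kg+2j$.

By Step 1, $e\ge1$ for all but finitely many $\rho$.

Finally suppose $1\in G$, so that $m\ge1$. If $e<m$, then $\Delta_{m+1}(m)=0$. Also $\Delta_p(p-1)=0$ by (10). So (11) holds with $i=m$ and $g=m+1$. Its left side has order $m$ and its right side has larger order. Thus $e=m$ for all but finitely many $\rho$. Lemma 6 and Step 3 finish the proof. ∎

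## 4. Proof of Theorem 3

### Part (a)

Let $T_k$ be the Chebyshev polynomials of the first kind, and put $\psi=1+\rho^2-2\rho x$. The polynomial of [KW] is
$$Q_p(x)=(N-1)\psi+1-\rho^2-\psi^2\sum_{\text{gaps}}\operatorname{tr}\big(\mathbf T_l(x)\mathbf R_l^{-1}\big).$$
Here $l$ is the size of the gap and $\mathbf T_l=(T_{|i-j|})_{i,j\le l}$. The $l\times l$ matrix $\mathbf R_l$ is tridiagonal, with $1+\rho^2$ on the diagonal and $-\rho$ beside it. We claim that
$$Q_p\Big(\frac{z+z^{-1}}2\Big)=(1-\rho^2)f(z),\quad\text{that is,}\quad Q_p=(1-\rho^2)\Big(\alpha-2\sum_g\beta_gT_g\Big).\tag{12}$$

Let $\Omega$ be $1-\rho^2$ times the inverse of $(\rho^{|i-j|})_{0\le i,j<N}$. It is tridiagonal, with diagonal $(1,1+\rho^2,\dots,1+\rho^2,1)$ and $-\rho$ beside it. Let $H$ be the set of unobserved positions. Take $|z|=1$, $x=\operatorname{Re}z$ and $\xi=(z^j)_{0\le j<N}$. The Schur complement formula for $\Sigma^{-1}$ gives
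$$(1-\rho^2)f(z)=\xi^*\Omega\xi-(\Omega\xi)_H^*\,\Omega_{HH}^{-1}\,(\Omega\xi)_H .$$

Now $\xi^*\Omega\xi=(N-1)\psi+1-\rho^2$, and $(\Omega\xi)_j=\psi z^j$ for $j\in H$. The matrix $\Omega_{HH}$ is block diagonal with blocks $\mathbf R_l$, and by symmetry
$$\sum_{i,j}(\mathbf R_l^{-1})_{ij}z^{j-i}=\operatorname{tr}\big(\mathbf T_l(x)\mathbf R_l^{-1}\big).$$
This proves (12), and Lemma 5 gives (a). It also shows that our $d_j$ and $a_k$ are those of [KW].

### Part (b)

We recall the meaning of $\mathbf S$. Let $\mathcal D$ be the covariance operator, indexed by lags, of the samples in which all $N$ positions are observed. It is positive definite by (2). Let $u_0=\mathbf 1\in\mathbb R^N$, and let $u_1,\dots,u_h$ be the coordinate vectors of the unobserved positions. For $\mathbf c=(c_{j,k})$ put
$$\Lambda_i=\sum_{j=0}^h\sum_{k=1}^pc_{j,k}d_k^{\,i}u_j,\qquad v=\mathcal D^{-1}\Lambda .$$

Under Assumption I, the computation in [KW, §6.2, "Ad. 2"] shows that $\mathbf S\mathbf c=(\nu,0,\dots,0)^T$ holds exactly when $u_0^Tv_0=\nu$ and all other $u_j^Tv_i$ vanish. It is written there for $\nu=1$, but the value of $\nu$ plays no role.

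If $\mathbf S\mathbf c=0$, it follows that $\langle\mathcal Dv,v\rangle=\sum_i\Lambda_i^T\overline{v_i}=0$. So $v=0$ and $\Lambda=0$. The $u_j$ are linearly independent and the $d_k$ are distinct, so $\mathbf c=0$. Thus $\mathbf S$ has full column rank.

### Part (c)

Here $G=\{2,3\}$, $n_2=3$ and $n_3=1$. As $\rho\to0$, (12) gives
$$Q_3\big(y/(2\rho)\big)\to5-3y^2-y^3 .$$
This cubic has critical values $5$ and $1$, so its discriminant is negative. As $\rho\to1$,
$$Q_3(x)\to3(1-T_2(x))+\tfrac23(1-T_3(x))=\tfrac23(1-x)(x+2)(4x+5),$$
which has positive discriminant. So the discriminant of $Q_3$ vanishes at some $\rho\in(0,1)$.

### Part (d)

Here $G=\{2,3\}$, $n_2=n_3=1$ and $m=1$.

*The assumptions hold.* Put $x_0=(\rho+\rho^{-1})/2>1$. The critical points of $Q_3$ are the two real roots of
$$x^2+\frac{\beta_2}{3\beta_3}x-\frac14=0,\qquad\text{where}\quad\frac{\beta_2}{\beta_3}=\frac{1+\rho^2+\rho^4}{\rho(1+\rho^2)}<2x_0 .$$
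A critical point with $|x|\ge1$ therefore satisfies $|x|\le\frac23x_0+\frac14<x_0$. So both critical points lie in $[-x_0,x_0]$, where $Q_3>0$ by (a) and (12). Hence $Q_3$ has one real root and two nonreal roots. Both assumptions now follow from (a) and (b).

*The polynomials $a$ and $c$ are coprime.* The factor $1-rz$ of $a$ does not cancel in $c/a$, by Lemma 5. The two nonreal factors can only cancel together. In that case $\lambda_i=\lambda_0r^i$ for all $i\in\mathbb Z$, and $\Delta_3(2)=\lambda_0r^{-1}(1-\rho^3r^3)\ne0$. This contradicts (10).

*We have $e=1$.* Suppose $e=0$. Then
$$\lambda_{-1}=\rho^2\lambda_1=\rho^3\lambda_2,\qquad\lambda_{-2}=\rho^3\lambda_1 .$$
The sequence $\chi_i=\lambda_i-\rho\lambda_{i+1}$ satisfies (6) on $\mathbb Z$, and these relations give $\chi_{-2}=\chi_1=0$ and $\chi_{-1}=-\rho\chi_0$. If $\chi_0=0$, then $\chi\equiv0$ and $\lambda_i=\rho^{-i}\lambda_0$ is unbounded. So $\chi_0\neq0$, and the recurrence at $i=1$ yields $a_1=\rho a_2$.

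Comparing the coefficients of $z$ and $z^2$ in (3) gives
$$a_1=a_1a_2+a_2a_3,\qquad\kappa(a_2-a_1a_3)=\beta_2>0 .$$
Since $a_1=\rho a_2$, the second equation forces $a_2\ne0$. The first then gives $a_3=\rho(1-a_2)$. As $a$ has no zero in $[0,1]$, we have $0<a(1)=1-a_2-\rho$, and so $a_3>\rho^2$. But $|a_3|=|d_1d_2d_3|<\rho^3$ by Lemma 5, a contradiction.

Lemma 6 now shows that every recursion has $M\ge4$. ∎

## 5. Proof of Theorem 4

The bounds on $r$ are in Lemma 5.

### Part (a)

A BLUE is uncorrelated with every linear unbiased estimator of zero. So every linear unbiased estimator $U$ of $\mu_t$ satisfies
$$\operatorname{Var}U-\operatorname{Var}\hat\mu_t=\mathbb E(U-\hat\mu_t)^2 .$$
The truncation $\sum_{i<t}W_i^TY_{t-i}$ is unbiased, so its variance is at least that of $\tilde\mu_t$. On the other hand, $\hat\mu_t-\tilde\mu_t$ has weights $W_i$ at all lags $i\ge t$. By (2),
$$\sigma_{\min}\sum_{i\ge t}|W_i|^2\le\mathbb E(\tilde\mu_t-\hat\mu_t)^2\le\sigma_{\max}\sum_{i\ge t}|W_i|^2 .$$

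Since $W=R/a$, Lemma 5 gives $|W_i|=O(r^i)$. This proves the upper bound. By Theorem 1 the same upper bound holds for the target $\mu_{t-i}$, for each fixed $i$.

For the lower bound, $W$ has a pole at $1/r$ because $\lambda$ does. So $R(1/r)\ne0$. For $i\ge\deg R$, the $i$th coefficient of
$$\frac{a(z)}{1-rz}W(z)=\frac{R(z)}{1-rz}$$
is $R(1/r)r^i$. It is also a fixed linear combination of $W_{i-p+1},\dots,W_i$. Taking $i=t+2p$ proves the lower bound.

### The finite-horizon estimator

Call a pair $(\tau,k)$, with $\tau\ge1$, *linked* if $k\ge2$ and $\tau>g_k$. For linked pairs define $Z_{\tau,k}$ by (7). For the others redefine $Z_{\tau,k}=Y_{\tau,k}$, which is the first available observation of its group. These variables are uncorrelated and have variance one. Those with $\tau\le t$ are an invertible linear transform of $Y_1,\dots,Y_t$.

Their means are $\zeta_{\tau,k}(\mu)$, where
$$\zeta_{\tau,k}(x)=\frac{x_\tau-\rho^{g_k}x_{\tau-g_k}}{\sqrt{1-\rho^{2g_k}}}\ \text{ for linked pairs},\qquad\zeta_{\tau,k}(x)=x_\tau\ \text{ otherwise}.$$
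Let $J_t$ be the positive definite matrix of the quadratic form $\sum_{\tau\le t}\sum_k\zeta_{\tau,k}(x)^2$, and let $x^t$ be the last column of $J_t^{-1}$. By the Gauss–Markov theorem,
$$\tilde\mu_t=\sum_{\tau\le t}\sum_k\zeta_{\tau,k}(x^t)Z_{\tau,k}.$$

The number $x^t_{t-i}$ is the covariance of the finite-horizon BLUEs of $\mu_t$ and $\mu_{t-i}$, while $\lambda_i$ is the covariance of the infinite-horizon ones. By the orthogonality used in (a), $x^t_{t-i}-\lambda_i$ is the covariance of the two differences between finite- and infinite-horizon BLUEs. The Cauchy–Schwarz inequality gives
$$x^t_{t-i}=\lambda_i+O(r^{2t})\qquad\text{for each fixed }i\ge0.\tag{13}$$

### A sufficient condition for a recursion

Suppose that numbers $a_j(t)$ satisfy
$$x^t_\tau=\sum_{j=1}^pa_j(t)\,x^{t-j}_\tau\qquad(1\le\tau\le t-p).\tag{14}$$
Then $U=\tilde\mu_t-\sum_ja_j(t)\tilde\mu_{t-j}$ involves only the $Z_{\tau,k}$ with $\tau>t-p$.

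An observation from an occasion $s<t-p-m$ can therefore enter $U$ only through a variable $Z_{s+g_k,k}$ with $g_k\ge m+2$, which forces $g_k=p$. The weight of $Z_{s+p,k}$ is the same for all such $k$. So all nonzero weights of $U$ on occasion $s$ are equal. Their sum is zero, since $\mathbb EU$ does not involve $\mu_s$. Hence they vanish, and (14) yields a recursion of type $(p,p+m)$.

### Part (c)

Assume that $a$ and $c$ are coprime, which by Section 3 excludes only finitely many $\rho$. By (13), the last $p$ equations of (14) are an $O(r^{2t})$ perturbation of the system
$$\lambda_i=\sum_{j=1}^pa_j\lambda_{i-j}\qquad(p\le i<2p).$$
The matrix of this system is nonsingular by Kronecker's criterion. So for large $t$ those $p$ equations have a unique solution, and $a_j(t)=a_j+O(r^{2t})$.

Let $y_\tau$ be the difference of the two sides of (14), so that $y_\tau=0$ for $t-2p<\tau\le t-p$. For $\tau\le t-2p$, row $\tau$ is the same in $J_{t-p},\dots,J_t$ and is supported in $\{1,\dots,t-p\}$. It annihilates each of $x^{t-p},\dots,x^t$. Thus $(y_1,\dots,y_{t-2p})$ lies in the kernel of a principal submatrix of $J_t$, and so it is zero. This proves (14).

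For large $t$, the coefficients $R_i(t)$ are fixed polynomial expressions in the $a_j(t)$ and finitely many quantities $x^{t-j}_{t-j-l}$. The same expressions in $a_j$ and $\lambda_l$ give $R_i$. By (13), $R_i(t)=R_i+O(r^{2t})$.

### Part (b)

Splitting into residue classes as before, we may assume $G\subseteq\{1,p\}$, so $m=0$. We first show that
$$\zeta_{s,k}(x^s)>0\qquad\text{for all }s\ge1\text{ and all }k.\tag{15}$$

Certainly $x^s_s>0$. Put $\phi_\tau=\rho^\tau$. Then $\zeta_{\tau,k}(\phi)=0$ for linked pairs, and $(\tau,1)$ is never linked, so every entry of $J_s\phi$ is positive.

Let $C=\max_\tau x^s_\tau/\phi_\tau>0$. If the maximum is attained at $\tau$, then, since the off-diagonal entries of $J_s$ are nonpositive,
$$(J_sx^s)_\tau\ge C(J_s\phi)_\tau>0 .$$
This forces $\tau=s$. Hence $x^s_s>\rho^gx^s_{s-g}$ for $1\le g<s$, which proves (15).

Now fix $t>p$. The estimator $\tilde\mu_s$ has positive weight on $Z_{s,k}$ by (15), and no weight on later occasions. We can therefore choose $a_1(t),\dots,a_{p-1}(t)$ successively so that
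$$U'=\tilde\mu_t-\sum_{j<p}a_j(t)\tilde\mu_{t-j}$$
has weight zero on every $Z_{\tau,k}$ with $g_k=p$ and $t-p<\tau<t$. All other spacings equal $1$. So the terms of $U'$ with $\tau>t-p$ involve only observations from occasions $t-p,\dots,t$.

Let $y$ be the restriction of $x^t-\sum_{j<p}a_j(t)x^{t-j}$ to $\{1,\dots,t-p\}$. The remaining terms of $U'$ are $\sum_{\tau\le t-p}\sum_k\zeta_{\tau,k}(y)Z_{\tau,k}$, and their mean is $\sum_\tau(J_{t-p}y)_\tau\,\mu_\tau$.

Since $\mathbb EU'$ involves no $\mu_\tau$ with $\tau<t-p$, only the last entry of $J_{t-p}y$ can be nonzero. Call it $a_p(t)$. Then $y=a_p(t)x^{t-p}$, which is (14). This gives a recursion of type $(p,p)$ for every $t>p$.

Finally, $a$ and $c$ are coprime for every $\rho$, by the proof of Theorem 2(b). So for large $t$ this solution of (14) is the unique one found in (c), and its coefficients converge at the stated rate. ∎
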